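\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short construction of large global solutions\\ for the wave map equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Chiodaroli and Krieger: there are smooth corotational wave maps from $\R^{3+1}$ to $\Sf^3$, global in forward time, whose data have infinite $\dot H^{3/2}\times\dot H^{1/2}$ norm and arbitrarily large amplitude on $|x|\ge1$. Our solutions are stable under all smooth corotational perturbations that are small in the critical norm. We prescribe an outgoing wave at a late time, solve backward, and add an explicit slowly decaying tail. No self-similar solutions are needed, and the only dispersive estimate used is Strichartz's $L^4$ inequality.
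\end{abstract}

\maketitle

\section{Introduction}

\subsection{Corotational wave maps}
For $x\in\R^3$ write $r=|x|$ and $\omega=x/r$. A map from Minkowski space $\R^{3+1}$ to the sphere $\Sf^3\subset\R\times\R^3$ is \emph{corotational} if it has the form $(\cos u,\,\omega\sin u)$ with $u=u(t,r)$. It is a wave map when
\begin{equation}\label{eq:wm}
u_{tt}-u_{rr}-\frac2r u_r+\frac{\sin 2u}{r^2}=0 .
\end{equation}
We prescribe $(u,u_t)=(f,g)$ at $t=0$. As usual, we call $u$ \emph{smooth} if it extends to a $C^\infty$ function that is odd in $r$, and likewise for the data. The wave map itself is then $C^\infty$.

The scaling $u\mapsto u(t/\lambda,r/\lambda)$ preserves the equation and the norm of $\dot H^{3/2}(\R^3)\times\dot H^{1/2}(\R^3)$. The conserved energy
\[
\mathcal E=\int_0^\infty\Big(u_t^2+u_r^2+\frac{2\sin^2u}{r^2}\Big)r^2\,dr
\]
lies below this regularity, so the problem is energy supercritical.

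\subsection{Wave maps into $\Sf^3$ as semilinear waves}
We attach to $u$ the vector field $U=u\,\omega$ on $\R^3$. Fields of this form are also called corotational. With $\Box=\partial_t^2-\Delta$, equation \eqref{eq:wm} becomes
\begin{equation}\label{eq:U}
\Box U=N(U),\qquad N(U):=\frac{2u-\sin2u}{r^2}\,\omega .
\end{equation}
All our space-time estimates are made on $U$. For local existence we use $v=u/r$, viewed as a radial function on $\R^5$, which solves
\begin{equation}\label{eq:v}
v_{tt}-\Delta_{\R^5}v=\frac{2rv-\sin(2rv)}{r^3}.
\end{equation}
The right side is a smooth function of $r^2$ and $v$. Smoothness of $u$, of $U=xv$ and of $v$ are equivalent.

We write $U[t]=(U(t,\cdot),U_t(t,\cdot))$ and $\cH=\dot H^{3/2}(\R^3)\times\dot H^{1/2}(\R^3)$. The symbol $\nabla$ is the spatial gradient, and $F\in\dot H^{3/2}$ means $\nabla F\in\dot H^{1/2}\subset L^3$. The norm of $L^p([0,\infty)\times\R^3)$ is $\|\cdot\|_p$. A \emph{free wave} is a solution of $\Box\Phi=0$.

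\section{Background literature and main result}

Shatah and Tahvildar-Zadeh \cite{stz} developed the Cauchy theory of \eqref{eq:wm} at the critical regularity, using \eqref{eq:v} and Strichartz estimates. Germain \cite{ge} treated data that are small in a critical Besov space. Large data can blow up, as Shatah \cite{sh} showed by means of a self-similar solution.

Chiodaroli and Krieger \cite{ck}, following Krieger and Schlag \cite{ks}, constructed stable global solutions that lie outside these small data theories. They build self-similar profiles by matching solutions of a singular ODE, and cut out the singularity on the light cone. They then correct the resulting error by a bootstrap, which couples frequency-localized Strichartz estimates to a slowly growing energy. Stability of smooth self-similar wave maps in forward time has since been studied in \cite{bd} and, in four space dimensions, in \cite{ssw}.

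Our purpose is to prove the main theorem of \cite{ck} by a more elementary route. We state it with the stability assertion made precise.

\begin{thm}\label{th:main}
For every $M>0$ there are data $(f,g)\in C^\infty\times C^\infty$, vanishing for $r\le1$ and tending to zero as $r\to\infty$, with the following properties.
\begin{enumerate}
\item[(i)] As radial functions on $\R^3$, they satisfy
\[
\|(f,g)\|_{\dot H^{3/2}\times\dot H^{1/2}}=\infty,\qquad
\|(f,g)\|_{\dot H^{s}\times\dot H^{s-1}}<\infty\quad\text{for all }s>\tfrac32 .
\]
\item[(ii)] $\|f\|_{L^\infty(r\ge1)}>M$.
\item[(iii)] Equation \eqref{eq:wm} has a unique smooth solution $u$ with these data for all $t\ge0$.
\item[(iv)] There are $\delta,K>0$ such that, for all smooth $(f_1,g_1)$ with $\varepsilon:=\|(f_1\omega,g_1\omega)\|_{\cH}\le\delta$, the solution $\wt u$ with data $(f+f_1,g+g_1)$ is smooth for all $t\ge0$, and
\[
\|\nabla(\wt U-U)\|_4+\sup_{t\ge0}\|(\wt U-U)[t]\|_{\cH}\le K\varepsilon .
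\]
\end{enumerate}
\end{thm}

The norm in (iv) is a constant multiple of the norm of $(f_1/r,g_1/r)$ in $\dot H^{3/2}(\R^5)\times\dot H^{1/2}(\R^5)$, by the Bochner--Hecke formula \cite[Chapter IV, \S3]{sw}. The perturbations in \cite[Section 6]{ck} are small in this same norm. They must in addition be small in the energy norm and supported in an annulus, and (iv) needs neither condition (see also Remark \ref{rem:uniform}). Our solutions are different from those of \cite{ck}: they scatter instead of following a self-similar profile (Remark \ref{rem:scat}).

The proof rests on two observations. The first is the pointwise bound $|\nabla N(U)|\le C|\nabla U|^3$, valid for fields of any size. It lets us treat $\nabla U$ like a solution of the cubic wave equation on $\R^{3+1}$, whose critical theory takes place in $L^4$ \cite{ls} and needs no fractional calculus. The second is that $ru$ solves a one-dimensional wave equation whose source is at most $1/r$. An outgoing wave of size $A/r$ is small, for the purposes of the future, at time $T=A^5$. When we solve back from there to time $0$, the nonlinearity changes its amplitude by only $O(\log A)$.

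The closest earlier work in method is that of Beceanu and Soffer \cite{bs} on power nonlinearities. They obtain large solutions from outgoing data on a thin shell, and deduce stability from the finiteness of a Strichartz norm. They also describe two soft ways to make the critical Sobolev norm large: waiting until a free wave has dispersed, and superposing small profiles at many scales. They note that both give data which are small in other critical norms. We use a version of each, and it is the backward step that produces the large amplitude. Related constructions use slowly decaying data \cite{loy} or short pulses \cite{wy,dwz}. The subdivision argument in Section \ref{sec:pert} is the standard one of long-time perturbation theory (see \cite{tao}). The use of positivity and weighted supremum norms in Section \ref{sec:cont} goes back to John \cite{jo}.

Section \ref{sec:cont} shows that a solution stays smooth while $\nabla U\in L^4$, and Section \ref{sec:pert} shows that global solutions with $\nabla U\in L^4$ are stable. In Section \ref{sec:large} we construct such a solution with large amplitude. In Section \ref{sec:proof} we add the tail that makes the critical norm infinite.

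\section{A continuation criterion}\label{sec:cont}

We use three classical facts; see for instance \cite{so,ss,tao}.

\smallskip
\emph{Local theory.} For $C_c^\infty$ data, \eqref{eq:v} has a unique smooth solution on a maximal interval $[0,T_*)$, and $v$ is unbounded if $T_*<\infty$. (While $v$ is bounded, the energy inequality and Moser's inequality control all its Sobolev norms.) A smooth solution in a truncated backward light cone is determined by its data on the base. In particular, supports spread with speed at most one, and radial data give radial solutions.

\smallskip
\emph{Kirchhoff's formula.} Let $\Box^{-1}F$ be the solution of $\Box\psi=F$ on $[0,\infty)\times\R^3$ with zero data. Its value at $(t,x)$ is the integral of $F$ against a positive measure on the backward light cone of $(t,x)$. Hence $|\Box^{-1}F|\le\Box^{-1}|F|$. For radial $F$,
\begin{equation}\label{eq:kirchhoff}
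\Box^{-1}F(t,r)=\frac1{2r}\iint_{\Omega(t,r)}\rho\,F(s,\rho)\,d\rho\,ds,
\end{equation}
where $\Omega(t,r)=\{(s,\rho): s\ge0,\ |r-\rho|\le t-s\le r+\rho\}$. Each slice $\rho=\text{const}$ of $\Omega(t,r)$ has length at most $2\min(r,\rho)$.

\smallskip
\emph{Strichartz's inequality} \cite{st,ls}. If $\Box\psi=F$ on $[0,\infty)\times\R^3$, then
\begin{equation}\label{eq:strichartz}
\|\psi\|_4+\sup_{t\ge0}\|\psi[t]\|_{\dot H^{1/2}\times\dot H^{-1/2}}
\le C\big(\|\psi[0]\|_{\dot H^{1/2}\times\dot H^{-1/2}}+\|F\|_{4/3}\big).
\end{equation}

\smallskip
For a smooth solution with compactly supported data, energy conservation and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:axis}
|v(t,r)|\le\frac1r\int_r^\infty|u_r(t,\rho)|\,d\rho\le\mathcal E^{1/2}r^{-3/2}.
\end{equation}
So blow-up can occur only on the axis $r=0$. The following lemma is our only estimate on $N$.

\begin{lem}\label{l:cubic}
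Any two smooth corotational fields $U$ and $E$ satisfy
\[
\big|\nabla\big(N(U+E)-N(U)\big)\big|\le C\big(|\nabla U|^2+|\nabla E|^2\big)|\nabla E| .
\]
In particular $|\nabla N(U)|\le C|\nabla U|^3$.
\end{lem}

\begin{proof}
For every corotational field $a\,\omega$ we have
\begin{equation}\label{eq:grad}
|\nabla(a\,\omega)|^2=a_r^2+2a^2/r^2 .
\end{equation}
The derivative of $N$ at $U=u\,\omega$ in the direction $E=e\,\omega$ is $a\,\omega$ with $a=4r^{-2}e\sin^2u$. Thus
\[
\frac ar=4\,\frac{\sin^2u}{r^2}\,\frac er,\qquad
a_r=4\,\frac{\sin2u}{r}\,u_r\,\frac er+4\,\frac{\sin^2u}{r^2}\Big(e_r-\frac{2e}r\Big).
\]
By \eqref{eq:grad} and $|\sin z|\le|z|$, both are at most $C|\nabla U|^2|\nabla E|$ in modulus. Now integrate along the segment from $U$ to $U+E$.
\end{proof}

For $0<\tau\le R$, let $\Gamma_\tau^R=\{(t,x):0\le t<\tau,\ |x|\le R-t\}$.

\begin{lem}\label{l:cont}
Let $u$ be the maximal solution for smooth compactly supported data. If $T_*<R<\infty$, then $\nabla U\notin L^4(\Gamma^R_{T_*})$.
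\end{lem}

\begin{proof}
Put $\Gamma=\Gamma^R_{T_*}$ and $W=|\nabla U|$, a radial function, and suppose that $W\in L^4(\Gamma)$. We show that $W$ is bounded on $\Gamma$. Then $v$ is bounded on $\Gamma$ by \eqref{eq:grad}, and off $\Gamma$ by \eqref{eq:axis}, since there $r\ge R-T_*$. This contradicts the local theory.

Let $\eta$ be a small absolute constant, and choose $t_0<T_*$ with $\|W\|_{L^4(\Gamma\cap\{t\ge t_0\})}\le\eta$. The field $\nabla U$ is the sum of a smooth free wave and $\Box^{-1}\nabla N(U)$. The free wave is bounded on $\Gamma$, and so is the contribution of the times $s\le t_0$ to the second term. By Lemma \ref{l:cubic} and \eqref{eq:kirchhoff}, there is therefore $C_0<\infty$ such that on $\Gamma$
\begin{equation}\label{eq:W}
W(t,r)\le C_0+\frac Cr\iint_{\Omega(t,r)\cap\{s\ge t_0\}}\rho\,W^3\,d\rho\,ds .
\end{equation}
For $\tau<T_*$, let $\mu$ be the supremum of $r^{3/5}W$ over $\Gamma_\tau^R$, which is finite. For points of $\Gamma^R_\tau$ the integrand in \eqref{eq:W} is at most $\mu\cdot\rho W^2\cdot\rho^{-3/5}$. By Cauchy--Schwarz, the integral is at most
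\[
\mu\,\eta^2\Big(\int_0^\infty2\min(r,\rho)\,\rho^{-6/5}\,d\rho\Big)^{1/2}=C\mu\,\eta^2r^{2/5}.
\]
Hence $\mu\le C_0R^{3/5}+C\eta^2\mu$. For small $\eta$ this gives $\mu\le2C_0R^{3/5}$, uniformly in $\tau$. We insert the bound $W\le2C_0R^{3/5}r^{-3/5}$ into \eqref{eq:W} and find
\[
W\le C_0+C\,C_0^3R^{9/5}\int_0^R\rho^{-4/5}\,d\rho<\infty\quad\text{on }\Gamma.\qedhere
\]
\end{proof}

\section{From a free wave to an exact solution}\label{sec:pert}

The next proposition makes no assumption on the Sobolev norms of the data. We shall apply it three times: to the zero solution, to a large solution, and to the solution of Theorem \ref{th:main}.

\begin{prop}\label{p:pert}
For every $B\ge0$ there are $\delta(B),K(B)>0$ with the following property. Let $U$ be a smooth corotational solution of \eqref{eq:U} for $t\ge0$ with $\|\nabla U\|_4\le B$. Let $\Phi$ be a smooth corotational free wave with $\varepsilon:=\|\nabla\Phi\|_4\le\delta(B)$. Then \eqref{eq:U} has a unique smooth corotational solution $\wt U$ for all $t\ge0$ with data $U[0]+\Phi[0]$, and
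\[
\|\nabla(\wt U-U)\|_4+\sup_{t\ge0}\|(\wt U-U-\Phi)[t]\|_{\cH}\le K(B)\,\varepsilon .
\]
\end{prop}

\begin{proof}
Fix $R>0$, multiply the data $U[0]+\Phi[0]$ by a radial $C_c^\infty$ function equal to $1$ for $r\le R$, and let $\wt U$ be the resulting maximal solution. Let $\tau<\min(T_*,R)$. On $\Gamma_\tau^R$ the difference $E=\wt U-U$ satisfies
\[
\nabla E=\nabla\Phi+\Box^{-1}\nabla\big(N(U+E)-N(U)\big).
\]
Put $W=|\nabla U|$, and let $D=|\nabla E|$ on $\Gamma^R_\tau$ and $D=0$ elsewhere. By Lemma \ref{l:cubic},
\begin{equation}\label{eq:D}
D\le|\nabla\Phi|+C\,\Box^{-1}\big((W^2+D^2)D\big).
\end{equation}

Given $\eta>0$, split $[0,\infty)$ into $J=\lfloor(B/\eta)^4\rfloor+1$ consecutive intervals $I_j$ with $\|W\|_{L^4(I_j\times\R^3)}\le\eta$. Set $d_j=\|D\|_{L^4(I_j\times\R^3)}$. Since $\Box^{-1}$ involves only earlier times, \eqref{eq:D}, \eqref{eq:strichartz} and H\"older's inequality give
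\[
d_j\le\varepsilon+C_1\sum_{i\le j}(\eta^2+d_i^2)\,d_i
\]
with $C_1$ absolute. Fix $\eta$ by $4C_1\eta^2=1$, and let $\delta(B)=2^{-J-2}\eta$. If $\|D\|_4\le\eta$, then $d_j\le2\varepsilon+\sum_{i<j}d_i$. By induction $d_j\le2^j\varepsilon$, so
\begin{equation}\label{eq:boot}
\|D\|_4\le2^{J+1}\varepsilon\le\eta/2 .
\end{equation}
The norm $\|D\|_4$ is continuous in $\tau$ and tends to $0$ as $\tau\to0$. Therefore \eqref{eq:boot} holds for all $\tau<\min(T_*,R)$, and Lemma \ref{l:cont} gives $T_*\ge R$.

We now have a smooth solution on each cone $\Gamma_R^R$. By uniqueness these solutions agree, and they define $\wt U$ for all $t\ge0$. Letting $R\to\infty$ in \eqref{eq:boot} bounds $\|\nabla E\|_4$. By Lemma \ref{l:cubic},
\[
\|\nabla(N(\wt U)-N(U))\|_{4/3}\le C(B^2+\eta^2)\,2^{J+1}\varepsilon .
\]
The remaining bound is \eqref{eq:strichartz} for $\psi=\nabla(E-\Phi)$, which has zero data.
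\end{proof}

\section{Large outgoing solutions}\label{sec:large}

Let $h\in C^\infty(\R)$ vanish on $(-\infty,1]$. For $t\ge0$ the function $h(r-t)/r$ is a smooth free wave supported in $r\ge t+1$. So is its gradient
\begin{equation}\label{eq:out}
\Phi_h=\Big(\frac{h'(r-t)}{r}-\frac{h(r-t)}{r^2}\Big)\,\omega ,
\end{equation}
which is corotational.

\begin{lem}\label{l:out}
Let $m(\sigma)=|h''(\sigma)|+\sigma^{-1}|h'(\sigma)|+\sigma^{-2}|h(\sigma)|$. For $T\ge0$,
\[
\|\nabla\Phi_h\|_{L^4([T,\infty)\times\R^3)}^4\le C\int_1^\infty\frac{m(\sigma)^4}{T+\sigma}\,d\sigma .
\]
\end{lem}

\begin{proof}
Put $\sigma=r-t$. On the support we have $1\le\sigma\le r$, so $|\nabla\Phi_h|\le Cm(\sigma)/r$. Integrate $m(\sigma)^4r^{-4}\cdot r^2$ first over $r\ge T+\sigma$ and then over $\sigma\ge1$.
\end{proof}

\begin{prop}\label{p:large}
For every $M>0$, equation \eqref{eq:wm} has a smooth solution $u_0$ for $t\ge0$ such that $\|\nabla U_0\|_4<\infty$, the data are compactly supported in $r\ge1$, and $u_0(0,2)>M$.
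\end{prop}

\begin{proof}
Fix $h\in C_c^\infty((1,3))$ with $h'(2)=1$. Let $A$ be large and $T=A^5$. We define $u_0$ by prescribing
\[
U_0[T]=A\,\Phi_h[T].
\]

\emph{Forward from $T$.} By Lemma \ref{l:out}, $\|A\nabla\Phi_h\|^4_{L^4([T,\infty)\times\R^3)}\le CA^4/T=C/A$. For large $A$, Proposition \ref{p:pert} applies with $U=0$ and initial time $T$. So $u_0$ is smooth for all $t\ge T$, and
\begin{equation}\label{eq:late}
\|\nabla U_0\|_{L^4([T,\infty)\times\R^3)}\le CA^{-1/4}.
\end{equation}

\emph{Backward from $T$.} The data at time $T$ are supported in $T+1\le r\le T+3$. For $0\le t\le T$, and as long as it exists, $u_0$ is therefore supported in
\begin{equation}\label{eq:supp}
t+1\le r\le2T+3-t .
\end{equation}
This region stays away from the axis, so $u_0/r$ is bounded by \eqref{eq:axis}. Hence $u_0$ extends smoothly down to $t=0$. As the region \eqref{eq:supp} is compact, $\|\nabla U_0\|_4<\infty$.

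\emph{The amplitude at time $0$.} For $0\le t\le T$ the function $w=ru_0$, extended by zero to $r\le0$, solves
\[
w_{tt}-w_{rr}=-\frac{\sin2u_0}{r}
\]
on the whole line. Its data at time $T$ are
\[
(w,w_t)=A\,(h',-h'')(r-T)+\frac Ar\,(-h,h')(r-T).
\]
We compute $w(0,2)$ by d'Alembert's formula. The first term of the data generates the travelling wave $Ah'(r-t)$, which equals $A$ at $(0,2)$. The second term is $O(A/T)$ and is supported in an interval of length $2$, so it contributes $O(A/T)$. The source is integrated over the triangle $|r-2|\le t\le T$, which meets \eqref{eq:supp} only in the strip $t+1\le r\le t+2$. Thus
\[
|2u_0(0,2)-A|\le\frac{CA}T+\frac12\int_0^T\!\!\int_{t+1}^{t+2}\frac{dr}{r}\,dt\le C+\frac12\log(1+A^5).
\]
For large $A$ this gives $u_0(0,2)>M$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $u_0$ be given by Proposition \ref{p:large}, with data $(f_0,g_0)$. Choose $b\in C^\infty(\R)$ with
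\[
b(y)=0\quad\text{for }y\le1,\qquad b(y)=y^{-1/3}\sin y\quad\text{for }y\ge2 .
\]
Now let $h(\sigma)=\sigma^2b(\log\sigma)$ for $\sigma>0$, and $h=0$ otherwise. Then $m(\sigma)\le C(\log\sigma)^{-1/3}$ for $\sigma\ge e$, and $m$ vanishes for $\sigma\le e$. Since $\int_e^\infty\sigma^{-1}(\log\sigma)^{-4/3}d\sigma<\infty$, Lemma \ref{l:out} gives $\|\nabla\Phi_h\|_4<\infty$.

For small $\kappa>0$ we may therefore apply Proposition \ref{p:pert} to $U_0$ and $\kappa\Phi_h$. We obtain a unique smooth solution $u$ for $t\ge0$ with $\|\nabla U\|_4<\infty$. By \eqref{eq:out}, its data are
\[
f=f_0+\kappa\,(b+b')(\log r),\qquad g=g_0-\frac\kappa r\,(2b'+b'')(\log r).
\]
They are smooth, vanish for $r\le1$, and tend to zero at infinity. Since $\log2<1$, we have $f(2)=f_0(2)>M$. This proves (ii) and (iii).

\smallskip
\emph{Proof of} (i). For large $y$,
\[
(2b'+b'')(y)=y^{-1/3}(2\cos y-\sin y)+O(y^{-4/3}),
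\]
and this function is not in $L^3(dy)$. The substitution $y=\log r$ shows that $g\notin L^3(\R^3)$. By Sobolev's inequality, $\|g\|_{\dot H^{1/2}}=\infty$.

On the other hand, $|\nabla^jf|\le C_jr^{-j}$ and $|\nabla^jg|\le C_jr^{-1-j}$ for all $j\ge0$. Use a smooth dyadic partition of unity to write $(f,g)=\sum_{k\ge0}(f^{(k)},g^{(k)})$, with the $k$th term supported where $r\sim2^k$. The functions $f^{(k)}(2^k\,\cdot)$ and $2^kg^{(k)}(2^k\,\cdot)$ are supported in a fixed annulus, and each of their derivatives is bounded uniformly in $k$. By scaling,
\[
\|f^{(k)}\|_{\dot H^s}+\|g^{(k)}\|_{\dot H^{s-1}}\le C_s\,2^{k(3/2-s)},
\]
which is summable for $s>3/2$. The same two arguments apply to $(f\omega,g\omega)$.

\smallskip
\emph{Proof of} (iv). Let $\Phi$ be the free wave with data $(f_1\omega,g_1\omega)$. It is smooth and corotational. Applying \eqref{eq:strichartz} to $\nabla\Phi$ gives
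\[
\|\nabla\Phi\|_4+\sup_{t\ge0}\|\Phi[t]\|_{\cH}\le C\varepsilon .
\]
Now (iv) follows from Proposition \ref{p:pert} with $B=\|\nabla U\|_4$. This completes the proof of Theorem \ref{th:main}. \qed

\begin{rem}\label{rem:uniform}
The constants in (iv) depend on $M$. For perturbations supported in $r\le1$ they can be taken absolute. Indeed, $\wt U-U$ is then supported in the cone $r\le t+1$, so in the proof of Proposition \ref{p:pert} we may replace $W$ by its restriction to this cone. There $U_0$ vanishes for $t\le T$, by \eqref{eq:supp}. By \eqref{eq:late}, the $L^4$ norm of $\nabla U$ over the cone is at most $1$ once $A$ is large and $\kappa$ is small. After rescaling $u$, the unit ball may be replaced by any larger ball fixed in advance.
\end{rem}

\begin{rem}\label{rem:scat}
The solutions in (iii) and (iv) scatter. Let $\Phi^\tau$ be the free wave with $\Phi^\tau[\tau]=U[\tau]$. For $\tau'>\tau$, inequality \eqref{eq:strichartz} and Lemma \ref{l:cubic} give
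\[
\sup_t\|(\Phi^{\tau'}-\Phi^\tau)[t]\|_{\cH}\le C\|\nabla U\|^3_{L^4([\tau,\infty)\times\R^3)},
\]
which tends to zero as $\tau\to\infty$. So there is a free wave $\Phi^\infty$ with $\|(U-\Phi^\infty)[t]\|_{\cH}\to0$ as $t\to\infty$. The same argument applies to $\wt U$.
\end{rem}

\end{document}
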